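# One point in the space of couplings determines the exact beta functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ma and Lee showed that the exact β-functions on the infinite dimensional subspace of single-trace couplings determine the β-functions everywhere. We show that, for local and translation invariant coarse graining, this subspace can be replaced by one point. If the flow is linear in the Boltzmann weight, as they assume, the point can be an explicit homogeneous free theory. This holds for lattice schemes of bounded range, and for lattice or continuum schemes with analytic vertices. The only freedom left is a rigid motion of field space, which symmetry removes in the $O(N)$ vector model and the $O_L(N)\times O_R(N)$ matrix model at every $N$. For flows that are nonlinear in the Boltzmann weight, the single-trace constraint fails. One explicit interacting theory nevertheless determines every such lattice flow of given range and order, up to a global flavour rotation.

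## I. Introduction

The renormalization group (RG) describes a many-body system through a family of actions, one for each length scale [1–3]. Its generator is a vector field on the space of couplings, whose components are the β-functions. Because this space is infinite dimensional, it is useful to know how much of the vector field is independent.

Some relations among β-functions follow from Weyl consistency conditions [4, 5]. Ma and Lee [6] found a relation that holds at all scales. Using the quantum RG [7], they showed that the β-functions on the subspace of single-trace couplings fix those at all multi-trace couplings. They later used this formulation to compute the exact effective action of the large $N$ vector model [8]. Their argument rests on the linearity of the flow of $e^{-S}$. Its input is the β-functional for every position dependent source of every single-trace operator. In a matrix model, this means one variable for each loop of lattice sites. We know of no later work that reduces this input.

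Here we use locality and translation invariance to reduce it to a single point: *the β-functions at one suitably chosen homogeneous theory determine the β-functions of all theories.* We call that theory the probe. As in Ref. [6], a set of theories determines the flow if any two schemes in a stated class that agree on the set agree everywhere. The data at the probe are the rates of change of all couplings, including those that vanish there.

Table I lists the results. Locality and translation invariance are assumptions that the argument of Ref. [6] does not need. They hold for the vector, matrix and continuum RG Hamiltonians written there. For lattice schemes of bounded range, they also allow us to drop linearity.

**Table I.** Sets that determine the flow. In rows 2–5 the schemes are translation invariant, and uniqueness holds up to a rigid motion of field space.

| RG scheme | Determining set | Location |
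|---|---|---|
| linear | all position dependent single-trace couplings | Ref. [6] |
| linear, range $R$ | one free theory with hopping length $\ell>2R$ | Secs. II, III A |
| linear, analytic vertices, lattice or continuum | one free theory | Sec. III B |
| linear, continuous vertices, lattice | a sequence of homogeneous free theories; finitely many local ones do not suffice | Sec. III C |
| nonlinear, range $R$, order $q$ | one interacting theory; the single-trace subspace does not suffice | Sec. IV |

Recovering an operator from one input is a familiar idea in other fields. Kailath's method identifies a communication channel from a train of well separated pulses [9], and our lattice probes use separation in the same spirit. Qi and Ranard [10] studied the recovery of a local Hamiltonian from one eigenstate, and Bairey et al. [11] that of a Lindbladian from a steady state. For analytic models with finitely many unknown coefficients, Boullé et al. [12] proved that either no input or almost every input identifies the model. That dichotomy leaves open whether a good input exists. We construct one, for classes of flows that contain arbitrary functions. Bonanno et al. [13] treated a different inverse problem, that of finding a coarse graining when the entire flow is given.

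Section II gives an explicit reconstruction for the vector and matrix models. Section III extends it to schemes without symmetry and to schemes of infinite range. Section IV treats nonlinear flows. Supporting arguments are in the appendices.

## II. β-functions from one free theory

### A. The O(N) vector model

#### 1. RG Hamiltonian

Let $\phi_x\in\mathbb R^n$ be a field on $\mathbb Z^D$, with $n=N$ for the vector model. A dot denotes a sum over flavours, and also over sites when site labels are omitted. We write $S=S_0+V$, where $S_0$ is a fixed reference action. The deformation $V$ is a sum of smooth terms of bounded range, and its couplings may depend on position.

A scheme is *linear* if $\partial_z e^{-V}=-He^{-V}$ for a linear operator $H$. Here $z$ is the logarithmic length scale, and factors of $e^{\pm S_0}$ are absorbed in the RG Hamiltonian $H$. The β-functions at $V$ are the coefficients of the operators in

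$$
\beta[V]\equiv-\partial_zV=-e^{V}He^{-V}. \tag{1}
$$

We discard the field independent part by subtracting the value at $\phi=0$ term by term. We evaluate $\beta[V]$ on configurations of finite support, so that all lattice sums in this section are finite.

Let $B=\{0,\dots,R\}^D$, and call $B_x=x+B$ a window. We say that $H$ has *range $R$* if it is the sum of all translates of a differential operator that involves only the fields in $B$. That operator may have any finite order and arbitrary smooth coefficients. We describe $H$ by its symbol,

$$
h(\phi,j)=-e^{j\cdot\phi}He^{-j\cdot\phi}=\sum_x f\big(\phi|_{B_x},j|_{B_x}\big),\qquad f(0,0)=0 . \tag{2}
$$

The last condition fixes the additive constant in $H$. The symbol is a polynomial in $j$, and $H=-h(\phi,-\partial)$ with derivatives placed on the right. Its values for $\phi$ and $j$ supported in $B$ fix it everywhere, through Eq. (A2) of Appendix A.

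We call a scheme *symmetric* if $H$ is invariant under the inversion $x\to-x$ and under a group $G\subset O(n)$ with two properties:

1. $G$ fixes no nonzero vector.
2. Only multiples of the identity commute with $G$.

The group $O(N)$ of the vector model has both. In this section $H$ is an unknown symmetric RG Hamiltonian of range $R$.

#### 2. The probe

Fix an integer $\ell>2R$ and any $\epsilon\neq0$. The probe is

$$
V_*=\epsilon\sum_x\sum_{\nu=1}^D\phi_x\cdot\phi_{x+\ell e_\nu}=\tfrac12\phi\cdot J\phi,\qquad
(J\phi)_x=\epsilon\sum_\nu\big(\phi_{x+\ell e_\nu}+\phi_{x-\ell e_\nu}\big). \tag{3}
$$

For $S_0=\frac{m^2}{2}\phi\cdot\phi$ and $2D|\epsilon|<m^2$, this is a stable free theory with all the lattice symmetries.

No window contains both ends of a bond in Eq. (3). As a function of the fields in any one window, $V_*$ is therefore affine, with gradient $J\phi$. Each term of $H$ acts on it as on a linear source, so

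$$
\beta[V_*](\phi)=h(\phi,J\phi). \tag{4}
$$

The source felt in a window is set by fields outside that window. This allows us to vary the two arguments of $h$ separately.

Let $u_1,\dots,u_r$ be configurations supported in $B$. Place $u_i$ in $B+i\ell e_1$, set all other fields to zero, and call the resulting value of Eq. (4) $b(u_1,\dots,u_r)$. Both $\phi$ and $J\phi$ are supported in the boxes $B+\ell y$ with $y\in\mathbb Z^D$. Since $\ell-R>R$, no window meets two of these boxes, and their contributions add:

$$
b(u_1,\dots,u_r)=\sum_{i=0}^{r+1}h\big(u_i,\epsilon u_{i-1}+\epsilon u_{i+1}\big)+2(D-1)\sum_{i=1}^rh(0,\epsilon u_i). \tag{5}
$$

Here $u_i=0$ unless $1\le i\le r$. The last sum comes from the empty boxes displaced in the transverse directions. We need three cases:

$$
\begin{aligned}
b(u)&=h(u,0)+2D\,h(0,\epsilon u),\\
b(u,v)&=h(u,\epsilon v)+h(v,\epsilon u)+(2D-1)\big[h(0,\epsilon u)+h(0,\epsilon v)\big],\\
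b(v,u,v)&=h(u,2\epsilon v)+2h(v,\epsilon u)+(2D-2)h(0,\epsilon u)+(4D-2)h(0,\epsilon v).
\end{aligned} \tag{6}
$$

#### 3. Full β-functions

Let $h_k$ be the part of $h$ of degree $k$ in $j$. Combining the lines of Eq. (6) gives

$$
\begin{aligned}
b(v,u,v)-2b(u,v)+b(u)&=h(u,2\epsilon v)-2h(u,\epsilon v)+h(u,0)\\
&=\sum_{k\ge2}(2^k-2)\,\epsilon^k\,h_k(u,v).
\end{aligned} \tag{7}
$$

Sorting by degree in $v$ yields every $h_k$ with $k\geq2$ on $B$.

Let $\bar b$ be what remains of $b$ after these known terms are subtracted from Eq. (6). Write $h_1(u,j)=\lambda(u)\cdot j$ and $\tilde\lambda(u)=\lambda(u)-\lambda(0)$. Then

$$
\bar b(u)=h_0(u)+2D\epsilon\,\lambda(0)\cdot u, \tag{8}
$$

$$
M(u,v)\equiv\frac{\bar b(u,v)-\bar b(u)-\bar b(v)}{\epsilon}=\tilde\lambda(u)\cdot v+\tilde\lambda(v)\cdot u . \tag{9}
$$

Only translation invariance has been used so far. Now we use the other symmetries. The vector $\lambda_x(0)$ is fixed by $G$, so it vanishes. The flavour matrix

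$$
A_{xy}=\left.\frac{\partial\lambda_x}{\partial\phi_y}\right|_{\phi=0}
$$

commutes with $G$, so it is a multiple of the identity. Inversion makes it even in $x-y$. Hence $u\cdot Av=v\cdot Au$.

At $s=t=0$, Eq. (9) gives $\partial_tM(u,tv)=\lambda(u)\cdot v+u\cdot Av$ and $\partial_s\partial_tM(su,tv)=2u\cdot Av$. Therefore

$$
h_0(u)=\bar b(u),\qquad
h_1(u,v)=\Big[\partial_tM(u,tv)-\tfrac12\partial_s\partial_tM(su,tv)\Big]_{s=t=0}. \tag{10}
$$

Equations (7) and (10) give $h$ on $B$, and Eq. (A2) extends it to the whole lattice. Equation (1) then gives $\beta[V]$ for every $V$. We have shown the following.

**Result 1.** *For a symmetric linear scheme of range $R$, the β-functions at the free theory (3) determine the β-functions at all values of all couplings, homogeneous or not.*

As a check, suppose that the data at the probe are

$$
\beta[V_*]=\phi\cdot J\phi+\frac{|J\phi|^2}{m^2}. \tag{11}
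$$

The left side of Eq. (7) is then $2\epsilon^2|v|^2/m^2$. Thus $h_2=|j|^2/m^2$, and the higher $h_k$ vanish. Next, $\bar b(u)=0$ and $M=2u\cdot v$, so $h_0=0$ and $h_1=\phi\cdot j$. The reconstructed flow is

$$
\beta[V]=\sum_x\Big[\phi_x\cdot\partial_xV+\frac{|\partial_xV|^2-\partial_x^2V}{m^2}\Big],\qquad \partial_x\equiv\frac{\partial}{\partial\phi_x}. \tag{12}
$$

This is the exact flow of the vector model used in Ref. [6].

### B. A matrix model

Let $\phi_x$ be a real $N\times N$ matrix, so that $n=N^2$ and $\phi_x\cdot\phi_y=\mathrm{tr}(\phi_x\phi_y^T)$. The group $O_L(N)\times O_R(N)$ contains $\phi\to-\phi$, and only multiples of the identity commute with it. Result 1 therefore applies at every $N$.

The probe contains only loops of length two. Its β-functions fix those at all longer loops and all products of loops. In particular, they fix the single-trace β-functions that Ma and Lee take as input, and hence the bulk Hamiltonian of the quantum RG.

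For example, Eq. (11) with $m^2\to Nm^2$ yields Eq. (12) with the same replacement, which is the matrix flow of Ref. [6]. With $Q=\phi_x\phi_x^T$,

$$
\partial_x^2\,\mathrm{tr}\,Q^3=12(N+1)\,\mathrm{tr}\,Q^2+6(\mathrm{tr}\,Q)^2 .
$$

The rate at which a sextic coupling generates a double-trace coupling is thus fixed by a free theory at which no double-trace coupling is generated.

Two remarks show what the hypotheses do. First, locality is essential. For $N\ge2$, add to $H$ the quadratic Casimir operator of global $O(N^2)$ rotations. This changes the flow, but not at any quadratic single-trace theory. It is excluded because it couples arbitrarily distant sites.

Second, the condition $\ell>2R$ is optimal within a factor of two. Let $S_0$ be on-site and $S_*=S_0+V_*$. The operator $\sum_x\partial_x\cdot(\partial_x+\partial_xS_*)$ is symmetric, preserves the partition function and annihilates $e^{-S_*}$. It has range $\ell$, so the probe fails if $\ell\le R$.

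The particular form of Eq. (3) is not essential. Appendix B shows that, for schemes with polynomial coefficients, almost every homogeneous free theory with hopping range $\ell>2R$ works as well.

## III. Generalization

### A. Schemes without symmetry

Consider two linear schemes of range $R$ that agree at the probe (3), and assume no symmetry beyond translations. Equation (1) is linear in $H$, so their difference has a symbol $h$ for which $b=0$.

By Eq. (7), $h_k=0$ on $B$ for $k\ge2$. Equation (9) becomes $\tilde\lambda(u)\cdot v=-\tilde\lambda(v)\cdot u$. The right side is linear in $u$, so $\tilde\lambda(u)=Au$ on $B$, with $A$ antisymmetric. The kernel $A$ is translation invariant and vanishes unless its two sites share a window. It is therefore antisymmetric on the whole lattice.

Translation invariance also makes $\lambda_x(0)=\eta$ uniform, and Eq. (8) gives $h_0(u)=-2D\epsilon\,\eta\cdot u$. By Appendix A, these expressions hold for all configurations. Since $J$ is symmetric and commutes with $A$, we have $A\phi\cdot J\phi=0$. Hence $h=(A\phi+\eta)\cdot(j-J\phi)$, and the two flows differ by

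$$
\Delta\beta[V]=X(V-V_*),\qquad X=(A\phi+\eta)\cdot\partial,\qquad A^T=-A. \tag{13}
$$

Conversely, every such $X$ of range $R$ gives a change of $H$ that is invisible at $V_*$. Thus *the freedom left by the probe is exactly a translation invariant rigid motion of field space.* For symmetric schemes, $\eta=0$ and $A$ is both symmetric and antisymmetric, so $X=0$.

### B. Infinite range and the continuum

We now remove the bound on the range and let space be $\mathbb Z^D$ or $\mathbb R^D$. In the continuum, $H$ contains the generator of spatial dilatations. We take this term to be the same in all schemes, so it cancels in differences. The rest of $H$ is specified by

$$
h(\phi,j)=\sum_{k\le q}\sum_{l\ge0}\frac1{k!\,l!}\int_{\sum p_i=0}h_{k,l}(p_1,\dots,p_k;p_{k+1},\dots,p_{k+l})\,
j_{p_1}\cdots j_{p_k}\,\phi_{p_{k+1}}\cdots\phi_{p_{k+l}} . \tag{14}
$$

Flavour indices are suppressed, and each vertex is symmetric within each group of legs. The series is read order by order in $\phi$. The order $q$ is finite but need not be known.

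We assume that each vertex is real analytic on the momentum conserving surface, which is connected. This covers all exponentially decaying kernels. It also covers the continuum Polchinski Hamiltonian in Appendix A of Ref. [6], whose two-derivative vertex is proportional to $e^{-p^2/\Lambda^2}$.

Choose $\epsilon,\kappa>0$, with $\kappa<\pi/4$ on the lattice. The probe is

$$
V_*=\tfrac12\phi\cdot\chi\phi,\qquad
\chi(p)=\begin{cases}\epsilon\,e^{-\kappa^2/(\kappa^2-p^2)},&|p|<\kappa,\\0,&|p|\ge\kappa .\end{cases} \tag{15}
$$

The kernel is smooth, so it decays faster than any power in position space. It also has a convergent derivative expansion at $p=0$.

The quantities $e^{V_*}(-\partial)^ke^{-V_*}$ are generated by

$$
e^{V_*(\phi)-V_*(\phi-t)}=e^{t\cdot\chi\phi-\frac12t\cdot\chi t}
=\Big[e^{-\frac12\partial_j\cdot\chi\partial_j}e^{t\cdot j}\Big]_{j=\chi\phi}.
$$

It follows that

$$
\beta[V_*](\phi)=h^\chi(\phi,\chi\phi),\qquad h^\chi=e^{-\frac12\partial_j\cdot\chi\partial_j}h . \tag{16}
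$$

The exponential joins pairs of $j$ legs into loops, and its series terminates. Each loop integral has compact support, so it converges and preserves analyticity. The opposite exponential recovers $h$ from $h^\chi$, up to the discarded constant.

The $s$-point vertex of Eq. (16) is

$$
\beta_s(p_1,\dots,p_s)=\sum_{I\subset\{1,\dots,s\}}h^\chi_{|I|,s-|I|}(p_I;p_{I^c})\prod_{i\in I}\chi(p_i). \tag{17}
$$

Let $h$ be the difference of two schemes that agree at $V_*$, so that every $\beta_s$ vanishes.

**Three or more legs.** Let $U_I$ be the open subset of the momentum conserving surface on which $|p_i|<\kappa$ for $i\in I$ and $|p_i|>\kappa$ for $i\notin I$. It is not empty. To see this, take all momenta along $e_1$ and set to zero those not listed below.

- If $I^c$ is empty, nothing more is needed.
- If $|I^c|=1$, give that leg momentum $3\kappa/2$, and give two other legs $-3\kappa/4$ each.
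- If $|I^c|\ge2$, fill $I^c$ with pairs $(2\kappa,-2\kappa)$ and at most one triple $(2\kappa,2\kappa,-4\kappa)$.

We use induction on $k$, starting at $k=0$. Suppose that $h^\chi_{k',s-k'}=0$ for all $k'<k$, and take $|I|=k$. On $U_I$, only subsets of $I$ contribute to Eq. (17). The proper subsets give zero by the induction hypothesis. Hence $h^\chi_{k,s-k}$ vanishes on $U_I$, and by analyticity it vanishes everywhere.

**Two legs.** With $p_1=-p_2=p$, Eq. (17) reads

$$
h^\chi_{0,2}+\chi E+\chi^2h^\chi_{2,0}=0,\qquad E(p)=h^\chi_{1,1}(p;-p)+h^\chi_{1,1}(-p;p)^T .
$$

The region $|p|>\kappa$ gives $h^\chi_{0,2}=0$. Then $E=-\chi h^\chi_{2,0}$ for $|p|<\kappa$, so $E$ and all its derivatives vanish at $|p|=\kappa$. Analyticity gives $E=0$, and in turn $h^\chi_{2,0}=0$. The condition $E=0$ says that $h^\chi_{1,1}$ is the kernel of an antisymmetric operator $A$.

**One leg.** Here $h^\chi_{0,1}=-\chi(0)\eta$, where $\eta=h^\chi_{1,0}$.

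Together with $A\phi\cdot\chi\phi=0$, these give $h^\chi=(A\phi+\eta)\cdot(j-\chi\phi)$. This has no pair of $j$ legs, so $h=h^\chi$.

**Result 2.** *Two translation invariant linear schemes with analytic vertices that agree at the free theory (15) differ at most by Eq. (13). If they are symmetric, they have the same β-functions everywhere.*

The same probe serves for all ranges and all orders.

### C. Vertices that are not analytic

Analyticity cannot be weakened to smoothness in Result 2. Homogeneous free theories still suffice on the lattice, but infinitely many are needed. Appendix C proves the following.

**Result 3.** *(a) Let $S_0$ be a homogeneous $O(n)$ invariant free action with a smooth kernel. No finite dimensional linear space of deformations of the same kind determines the symmetric linear schemes with smooth vertices. (b) On the lattice, the probes (3) with fixed $\epsilon$ and $\ell=1,2,\dots$ together determine every symmetric linear scheme of the form (14) with continuous vertices.*

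## IV. Nonlinear schemes

### A. Failure of the single-trace constraint

Linearity is not required for an RG flow to be exact. The equation

$$
\partial_ze^{-S}=\sum_x\partial_x\cdot\big(\Psi_xe^{-S}\big),\qquad\text{or}\qquad \beta=\sum_x\big(\partial_x\cdot\Psi_x-\Psi_x\cdot\partial_xS\big), \tag{18}
$$

preserves the partition function however $\Psi_x$ depends on the action [2, 14].

In the vector model, add $\gamma\,\partial_x(\partial_x^2V)$ to $\Psi_x$. This term is on-site and respects $O(N)$. It vanishes for every quadratic $V$, and so on the entire single-trace subspace. At $V=g\sum_x|\phi_x|^4$, however, it changes $\beta$ by $-8(N+2)\gamma g\,\phi\cdot\partial S$. The constraint of Ref. [6] therefore does not extend to nonlinear schemes.

We now show that one point still suffices. Consider the lattice flows

$$
\beta[V](\phi)=\sum_xF\Big(\phi|_{B_x},\{\partial^\mu V(\phi)\}_{B_x}\Big),\qquad F(0,0)=0, \tag{19}
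$$

with the value at $\phi=0$ subtracted as before. The second argument lists all derivatives of orders $1$ to $q$ with respect to the fields in $B_x$. The function $F$ is any continuous function, and we take $q\ge2$ without loss of generality. This class contains the linear schemes of range $R$ and order $q$. For suitable $R$ and $q$, it also contains Eq. (18) whenever $\Psi_x$ is a smooth, translation covariant function of finitely many nearby fields and derivatives of $V$.

### B. The probe

A nonlinear flow is not fixed by its response to linear sources. We therefore let distant fields switch on interactions inside $B$.

Let the label $\alpha$ run twice through the monomials $\phi^{a_1}_{x_1}\cdots\phi^{a_k}_{x_k}$ with $x_i\in B$ and $1\le k\le q$. Give each $\alpha$ its own $k+1$ *control sites* $y_0,\dots,y_k$. Enumerate all control sites as $r_1,r_2,\dots$, and place them at

$$
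r_s=(2^s-1)\,\ell\,e_1,\qquad \ell>2R .
$$

We also set $r_0=0$. With $\tau_x$ the translation by $x$ and $\epsilon\ne0$, the probe is

$$
V_*=\epsilon\sum_x\sum_\alpha\tau_xW_\alpha,\qquad
W_\alpha=|\phi_{y_0}|^2\prod_{i=1}^k(\phi_{x_i}\cdot\phi_{y_i}). \tag{20}
$$

It is translation invariant and $O(n)$ invariant. It has finite range and degree $2q+2$. One may add $\sum_x|\phi_x|^{2q+4}$ to make it stable. This does not affect the argument, because an on-site term can be absorbed in $F$.

Consider a configuration that equals $u$ on $B$, is arbitrary on the control sites, and vanishes elsewhere. We first show that only the terms with $x=0$ in Eq. (20) contribute to the derivatives in Eq. (19).

The sites of $W_\alpha$ form $k+2\ge3$ groups: those in $B$, and each control site separately. Every monomial of $W_\alpha$ contains a field from each group, and a window meets at most one group. A derivative of $\tau_xW_\alpha$ within a window can therefore be nonzero only if sites from two different groups land on occupied sites.

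One of these two is a control site $r_s$. The other is $r_t+d$, with $t\neq s$ and $d\in B$. Thus

$$
x+r_s=r_{s'}+d',\qquad x+r_t+d=r_{t'}+d'',
$$

where $d',d''\in B$, and $d'=0$ if $s'\ge1$. Subtraction gives

$$
(r_s-r_t)-(r_{s'}-r_{t'})=d+d'-d'' .
$$

The left side is an integer multiple of $\ell e_1$. Each component of the right side is at most $2R<\ell$ in magnitude, so both sides vanish. A nonzero difference $2^s-2^t$ determines $s$ and $t$. Hence $s'=s\ge1$, so $d'=0$ and $x=0$, as claimed.

For a polynomial $P$ in the fields of $B$, define

$$
h(u,P)=\sum_xF\big(u|_{B_x},\{\partial^\mu P(u)\}_{B_x}\big).
$$

When the first argument is a single vector, it is placed at the origin, and we write $\psi=\phi_0$. Let $w_i$ be the field at the control site $y_i$ of $\alpha$. The box $B$ and the control sites contribute separately to Eq. (19), so

$$
\beta[V_*](\phi)=h\Big(u,\sum_\alpha P_\alpha\Big)+\sum_\alpha\rho_\alpha,\qquad
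P_\alpha=\epsilon|w_0|^2\prod_{i=1}^k(\phi_{x_i}\cdot w_i). \tag{21}
$$

Here $P_\alpha$ is the interaction switched on in $B$. The contribution of the control sites is

$$
\rho_\alpha=h\Big(w_0,\ \epsilon|\psi|^2\prod_{i=1}^k(u_{x_i}\cdot w_i)\Big)
+\sum_{i=1}^kh\Big(w_i,\ \epsilon|w_0|^2(u_{x_i}\cdot\psi)\prod_{i'\neq i}(u_{x_{i'}}\cdot w_{i'})\Big). \tag{22}
$$

It depends only on $u$ and on the controls of $\alpha$, and it vanishes when those controls vanish.

### C. Full β-functions

Equation (19) is linear in $F$. Let $F$ be the difference of two schemes that agree at $V_*$, so that Eq. (21) vanishes identically.

Turning on only the controls of $\alpha$ gives

$$
h(u,P_\alpha)=-\rho_\alpha . \tag{23}
$$

Substituting this in Eq. (21) gives $h(u,\sum_\alpha P_\alpha)=\sum_\alpha h(u,P_\alpha)$. By choosing the $w_i$ along the flavour axes, we can make $P_\alpha$ any real multiple of the monomial $\alpha$. Each monomial occurs twice, so $h(u,P)$ is additive in $P$ on the polynomials of degree at most $q$ without constant term. Being continuous, it is linear in $P$.

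We may then write $h(w,j\cdot\psi)=\lambda(w)\cdot j$ and $h(w,|\psi|^2)=\sigma(w)$. Take $k=1$ and $x_1=0$ in Eq. (23), with $u$ supported at the origin:

$$
|w_0|^2\big[\lambda(u)\cdot w_1+\lambda(w_1)\cdot u\big]+\sigma(w_0)\,u\cdot w_1=0 .
$$

Fixing a unit vector $w_0$ shows that the bracket equals $2c\,u\cdot w_1$ for a constant $c$. It follows, as in Sec. III A, that

$$
\sigma(w)=-2c|w|^2,\qquad \lambda(w)=cw+Aw, \tag{24}
$$

where $A$ is an antisymmetric flavour matrix.

Insert Eq. (24) in Eq. (22), and use $Aw_i\cdot u_{x_i}=-Au_{x_i}\cdot w_i$. For every $\alpha$, Eq. (23) becomes

$$
h(u,P_\alpha)=(2-k)\,c\,P_\alpha(u)+(XP_\alpha)(u),\qquad X=\sum_xA\phi_x\cdot\partial_x . \tag{25}
$$

Now $|\psi|^2$ is a sum of monomials with $k=2$, and $X|\psi|^2=0$. Equation (25) thus gives $\sigma=0$, and so $c=0$.

We conclude that $h(u,P)=(XP)(u)$ for every $P$ of degree at most $q$. By Taylor's formula, such polynomials realize all possible values of the derivatives in $B$. Appendix A extends the identity to the whole lattice, where it reads $\Delta\beta[V]=XV$ for every $V$. If both schemes are covariant under a group $G\subset O(n)$, then $A$ commutes with $G$.

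**Result 4.** *Two flows of the form (19) that agree at the theory (20) differ at most by a global flavour rotation. They agree on all $O(n)$ invariant deformations. If both are covariant under a group $G$ that commutes only with multiples of the identity, they agree on all deformations.*

This includes the vector and matrix models at every $N$.

## V. Conclusion and discussion

A local, translation invariant RG flow in any of the classes of Results 1, 2 and 4 is fixed by its value at one theory, up to a rigid motion of field space. For linear flows that theory can be free. The lattice proofs use the fact that a local coarse graining step cannot distinguish an external coupling from one induced by distant fields. For linear flows of bounded range, Eqs. (7), (10) and (A2) give the reconstruction in closed form. These results concern the structure of the flow equation, and they do not by themselves solve it.

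Several questions remain. First, the probe (3) fails for $\ell\le R$ and works for $\ell>2R$, and we have not settled the intermediate values. Second, Result 2 uses analytic continuation, and we have no bound on its sensitivity to errors in the data. Third, the range of the probe (20) is very large, and we have not tried to minimize it. Finally, we have treated only bosonic fields with a linear target space. Fermions, gauge fields and nonlinear flows of infinite range require further work.

## Appendix A: From one window to the whole lattice

We use the Möbius inversion familiar from Markov random fields [15]. Let $\xi$ be a collection of variables, each attached to a nonempty set of sites. In Sec. II these are $\phi_x$ and $j_x$. In Sec. IV they are $\phi_x$ and the values of $\partial^\mu V$. Let $\xi|_Y$ keep the variables whose sites all lie in $Y$ and set the others to zero.

Suppose that $\Phi(\xi)=\sum_xF(\xi|_{B_x})$ with $F(0)=0$, and that $\xi=\xi|_Z$ for a finite set $Z$. Define

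$$
\Phi_Y=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\,\Phi(\xi|_{Y'}). \tag{A1}
$$

If $Y$ contains a site $y\notin B_x$, the term of $\Phi$ labelled by $x$ cancels between each $Y'\not\ni y$ and $Y'\cup\{y\}$. Hence $\Phi_Y=0$ unless $Y$ fits in a window. Inverting Eq. (A1) gives

$$
\Phi(\xi)=\sum_{\substack{Y\subset Z\\ Y\text{ fits in a window}}}\ \sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\,\Phi(\xi|_{Y'}). \tag{A2}
$$

By translation invariance, the right side needs only values of $\Phi$ on data supported in $B$.

In Sec. IV, the data $\xi_\phi$ of a general $V$ need not have finite support. However, $\xi_\phi$ and $\xi_0$ differ in only finitely many entries. Thus $\beta[V](\phi)=\Phi(\xi_\phi|_Z)-\Phi(\xi_0|_Z)$ for a sufficiently large box $Z$, and Eq. (A2) applies to each term.

## Appendix B: Almost every theory is a probe

Once one probe is known, a standard argument [10, 12] shows that probes are generic. Consider either of the following settings.

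1. The schemes are those of Result 1 with polynomial coefficients. The space $\mathcal T$ consists of the homogeneous $O(n)$ invariant quadratic deformations with hopping range at most $\ell$, where $\ell>2R$.
2. The schemes are the $G$ covariant flows of Result 4 with polynomial $F$. The space $\mathcal T$ is any finite dimensional linear space of homogeneous polynomial deformations of bounded range that contains Eq. (20).

We identify schemes that have the same β-functions. Those of order and polynomial degree at most $d$ form a finite dimensional vector space. For $V\in\mathcal T$, evaluation at $V$ is a linear map from this space to a fixed finite dimensional space of polynomial functionals. Its matrix elements are polynomials in the couplings of $V$.

The map is injective at $V_*$, so one of its maximal minors is a nonzero polynomial on $\mathcal T$. The zeros of this minor have Lebesgue measure zero, and so does their union over $d$. Every $V\in\mathcal T$ outside that union determines all the schemes in the class.

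## Appendix C: Proof of Result 3

### 1. Finitely many free theories do not suffice

Let $\chi_0(p)$ be the kernel of $S_0$, and let $\chi_1,\dots,\chi_K$ span the given deformations. These functions are real, even and smooth. Choose an even $s\ge4$ with $s>K+1$.

On the surface $\sum_{i=1}^sp_i=0$, consider the dense open set where $\pm p_1,\dots,\pm p_s$ are all distinct. Choose a point $p^\circ$ in this set at which the matrix $\chi_a(p_i)$ has its largest rank. The rank is constant near $p^\circ$ and is less than $s$. There is therefore a smooth real vector $v(p)$ near $p^\circ$, with $v(p^\circ)\ne0$, such that

$$
\sum_{i=1}^sv_i(p)\chi_a(p_i)=0,\qquad a=0,\dots,K. \tag{C1}
$$

Cut $v$ off smoothly to a small neighbourhood of $p^\circ$ inside the open set. Take the neighbourhood so small that its images under permutations of the $p_i$ and under $p\to-p$ are disjoint. Extend $v$ by $v(-p)=v(p)$.

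Let $\mathcal O=(\phi_{p_1}\cdot\phi_{p_2})\cdots(\phi_{p_{s-1}}\cdot\phi_{p_s})$, and let $\mathcal O_i$ be $\mathcal O$ with $\phi_{p_i}$ replaced by $j_{p_i}$. Add to the symbol the term

$$
\Delta h=\int_{\sum p_i=0}\sum_iv_i(p)\,\mathcal O_i\equiv Y(\phi)\cdot j .
$$

It has smooth vertices and is invariant under $O(n)$ and inversion. It changes the flow by $\Delta\beta[V]=Y\cdot\partial V$. For $V=\frac12\phi\cdot\chi\phi$, this is

$$
\Delta\beta=\int_{\sum p_i=0}\Big[\sum_iv_i(p)\chi(p_i)\Big]\mathcal O .
$$

By Eq. (C1), it vanishes on the span of the $\chi_a$. Since the $\pm p_i^\circ$ are distinct, there is another smooth even $\chi$ for which the bracket is nonzero at $p^\circ$. The disjointness of the neighbourhoods prevents cancellation under symmetrization, so $\Delta\beta\neq0$ for that kernel.

The modified flow still preserves the partition function. Indeed, $Y\cdot\partial S_0=0$ by Eq. (C1). Also $\partial\cdot Y=0$, since a nonzero divergence would require two opposite momenta in the support of $v$. The change therefore has the form (18) with $\Psi=-Y$. This proves part (a).

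### 2. A sequence of free theories suffices

The kernel of the probe (3) is $\chi_\ell(p)=2\epsilon\,C(\ell p)$, where $C(\theta)=\sum_\nu\cos\theta^\nu$. Equations (16) and (17) remain valid because the Brillouin zone is compact. Let $h$ be the difference of two schemes that agree at all these probes.

Every loop in $h^{\chi_\ell}$ carries an oscillating factor $\chi_\ell$. By the Riemann–Lebesgue lemma, the vertices of $h^{\chi_\ell}$ tend pointwise to those of $h$ as $\ell\to\infty$.

Fix momenta for which $2\pi$ and the components of $p_1,\dots,p_{s-1}$ are rationally independent. Such momenta are dense. By Kronecker's theorem, $(\ell p_1,\dots,\ell p_s)$ accumulates at every point $\theta$ of the torus $\sum_i\theta_i=0$ mod $2\pi$. Equation (17) therefore gives

$$
\sum_I(2\epsilon)^{|I|}\,h_{|I|,s-|I|}(p_I;p_{I^c})\prod_{i\in I}C(\theta_i)=0 \tag{C2}
$$

for all such $\theta$.

Expand the product labelled by $I$ in waves $e^{i\sum_i m_i\cdot\theta_i}$. They have $m_i\in\{\pm e_\nu\}$ for $i\in I$ and $m_i=0$ otherwise. Two waves coincide on the torus only if their labels differ by a common shift of all the $m_i$.

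Let $s\ge3$ and $|I|\ge2$. Choose a wave in which one label is $e_1$ and another is $-e_1$. No nonzero shift keeps both in $\{0,\pm e_\nu\}$. This wave occurs only in the product labelled by $I$, so the coefficient of that product in Eq. (C2) vanishes.

The remaining waves have at most one nonzero label. Since $s\geq3$, any two of them have a zero label in a common position, so they cannot differ by a nonzero shift. Their coefficients vanish too. By continuity, all vertices with $s\ge3$ are zero.

For $s=2$, the functions $1$, $C$ and $C^2$ are linearly independent. Hence $h_{0,2}=h_{2,0}=0$, and $h_{1,1}$ is an antisymmetric kernel. For symmetric schemes this kernel vanishes, as in Sec. III A, and so do the vertices with one leg. Thus $h=0$, which proves part (b).
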